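# Exact separation of dissipation from diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two disks collide in a thin pipe driven from its ends, distant disks have a nonzero mean velocity. Simulations close to equilibrium have suggested that the odd part of this correlation follows dissipation, that the even part follows energy diffusion, and that both span the system. We prove that the separation becomes an identity if collisions are weighted by their impulse and parity is taken about the midpoint between two collisions. The identity holds for any restitution coefficient, number of disks and temperature difference, and it ties the odd curve to the gradient of the even one. For disks driven by random kicks at the ends, we find the pipe average of the odd curve in closed form. It does not decay with distance. For a weakly inelastic harmonic chain of $N$ particles between thermal walls, we derive both curves and show that their range is $\sqrt N$.

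---

In thermal equilibrium the velocities of classical particles are independent, however strongly the particles interact. A steady flow of energy removes this independence. Energy that passes through the system and energy that is lost inside it both leave a mark on the velocities, and one would like to tell the two marks apart. In this letter we show that in a single file of particles this can be done exactly, arbitrarily far from equilibrium.

The question was raised by Zhou [1], who simulated hard disks in a thin pipe heated at its ends [2]. He recorded the mean velocity of disk $i$ at the moments when disks $j$ and $j+1$ collide. Close to equilibrium, the part of this curve that is odd about the collision followed the dissipation, and the even part followed the local energy flux. Both appeared to scale with $(i-j)/N$. The explanation offered was heuristic. Correlations between two velocities in granular media have been computed from fluctuating hydrodynamics [3], and exactly in lattice models without positions [4–6]. For the elastic harmonic chain with random collisions [7], the stationary covariance is known from a formal expansion [8,9], and the evolution of the energy profile has recently been derived rigorously [10]. We know of no exact result for the correlation that Zhou measured. Our tool for the disks is the one behind the Kármán–Howarth and Kolmogorov relations of turbulence [11,12]: a quadratic function of a conserved density has a constant mean in a steady state. The same reasoning gives the antisymmetry of the displacement–velocity covariance in harmonic chains [13].

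We consider $N$ disks of unit mass in a pipe with periodic side walls, so narrow that only neighbors can touch. A collision multiplies the normal relative velocity by $-r$, with $0\le r\le1$. Let $u_i$ be the velocity of disk $i$ along the pipe. We call the pair $(j,j+1)$ bond $j$, and count the two end walls as bonds $0$ and $N$. The walls may follow any rule. In a collision on bond $j$ an impulse $I$ passes to the right, so that $u_j\to u_j-I$ and $u_{j+1}\to u_{j+1}+I$. Let $\bar u_i$ be the average of the values of $u_i$ just before and just after it. Our correlation is

$$
M_{ij}=\Big\langle \sum I\,\bar u_i\Big\rangle ,\tag{1}
$$

where the sum runs over the collisions on bond $j$ in unit time.

By a steady state we mean a stationary motion with binary collisions at a finite mean rate, in which $\langle u_i^2\rangle$ and $\langle\sum|I\bar u_i|\rangle$ are finite. For the disks we take its existence as given, and assume nothing else about it.

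If $i\ne j,j+1$ we call disk $i$ a spectator. Then $M_{ij}$ is the mean force on the bond times Zhou's collision average, with each collision weighted by its impulse. For the colliding disks, $M_{j+1,j}$ is the power delivered to disk $j+1$ and $M_{jj}$ is the power drawn from disk $j$. The bond therefore removes longitudinal kinetic energy at the rate

$$
D_j=M_{jj}-M_{j+1,j}.
$$

Equations (2)–(4) below hold equally for the transverse velocities. When the two components are added, $D_j$ is the true dissipation.

Our first result is that in every steady state, for $0\le j<l\le N$,

$$
\sum_{i=j+1}^{l}M_{ij}=\sum_{i=j+1}^{l}M_{il}\equiv K_{jl},\tag{2}
$$

and consequently, for $l\ge j+2$,

$$
\sum_{i=j+2}^{l}M_{ij}-\sum_{i=j+1}^{l-1}M_{il}=-\sum_{b=j+1}^{l-1}D_b .\tag{3}
$$

To prove this, let $\Pi=u_{j+1}+\dots+u_l$. It changes only in collisions on bond $j$, by $I$, and on bond $l$, by $-I$. In any jump, $\Pi^2/2$ changes by exactly $\bar\Pi\,\Delta\Pi$. The mean change of $\Pi^2/2$ in unit time is zero, which is (2). The case $l=j+1$ gives $M_{b,b-1}=M_{bb}$, so the sum of the $D_b$ in (3) telescopes to $M_{j+1,j}-M_{ll}$. Moving these two terms out of (2) gives (3).

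Equation (3) is the exact separation. Its left side contains only spectators, and it is odd under the reflection that exchanges bonds $j$ and $l$. It equals minus the dissipation between them, and the energy conducted through the block makes no contribution.

In particular $M_{b+1,b-1}-M_{b,b+1}=-D_b$. Wherever there is dissipation, a third disk is correlated with the colliding pair, and molecular chaos fails by a known amount. In a mirror-symmetric state with $l=N-j$, the two sums on the left of (3) are opposite, so the spectators of a single bond account for half of the right side.

We can now compare with reflection about one collision, as used in [1]. Define the even and odd curves

$$
e_j(n)=\tfrac12\,(M_{j+n,j}+M_{j+1-n,j}),\qquad o_j(n)=\tfrac12\,(M_{j+n,j}-M_{j+1-n,j}),
$$

and let $E_j(n)$ and $O_j(n)$ be their sums over the distances $1,\dots,n$. Then $e_j(1)$ is the energy flux and $o_j(1)=-D_j/2$. By (2), $E_j(n)+O_j(n)=K_{j,j+n}$ and $E_j(n)-O_j(n)=K_{j-n,j}$. Hence, for $n\le j\le N-2n$,

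$$
O_j(n)+O_{j+n}(n)=E_{j+n}(n)-E_j(n).\tag{4}
$$

The odd curve is a discrete gradient of the even one. If the curves do not depend on $j$, as observed for pure conduction, the odd one must vanish. No appeal to time reversal or linear response is needed. If $o_j(n)=o(n)$ and $e_j(n)=(j-N/2)\,c_n$, as observed for weak dissipation, then

$$
o(n)=\tfrac12\,(c_1+\dots+c_{n-1}+n\,c_n).\tag{5}
$$

The two curves, which appear in [1] as unrelated shapes, then determine each other with no free parameter.

We next ask whether the correlation is global. Sum the odd part over the whole pipe:

$$
A(n)=\sum_{j=1}^{N-n}\big(M_{j+n,j}-M_{j,j+n-1}\big).
$$

By (2) the summand is $K_{j,j+n}-K_{j-1,j+n-1}$, so $A(n)=K_{N-n,N}-K_{0,n}$. The answer is thus decided by what happens at the ends, and for one natural kind of energy source it can be found completely.

Replace the walls by inward kicks on disks $1$ and $N$. The kicks are directed along the pipe, arrive at Poisson times, and are independent of the motion. Let $\Gamma_-$ and $\Gamma_+$ be the mean sum of squared kicks per unit time at the left and right ends. Velocities are now measured from the center of mass, and a steady state is one in which these velocities and the gaps are stationary. Let $\bar D$ be the mean of $D_1,\dots,D_{N-1}$.

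Our second result is that in every such state $\bar D=(\Gamma_-+\Gamma_+)/2N$ and, for $1\le n\le N-1$,

$$
\frac{A(n)}{2(N-n)}=-\frac{\bar D}{2}\left(1+\frac{n-1}{N}\right).\tag{6}
$$

Moreover, on every bond $1\le j\le N-1$,

$$
\sum_{i\le j}M_{ij}=-\sum_{i>j}M_{ij}=\frac{\Gamma_-}{2}\Big(1-\frac jN\Big)^2+\frac{\Gamma_+}{2}\Big(\frac jN\Big)^2 .\tag{7}
$$

To prove (6), follow $\sum_{i=1}^{N-n}u_iu_{i+n}$. A collision on bond $j$ changes it by

$$
I\,(\bar u_{j+1+n}+\bar u_{j+1-n}-\bar u_{j+n}-\bar u_{j-n}),
$$

with absent disks omitted. The collisions together change it at the mean rate $A(n+1)-A(n)$, where $A(N)=0$.

A kick $\xi$ on the left changes $u_i$ by $\xi(\delta_{i1}-1/N)$. Stationary gaps imply $\langle u_i\rangle=0$, so the terms linear in $\xi$ average to zero. The quadratic term is $\xi^2[-1/N+(N-n)/N^2]=-\xi^2n/N^2$, and a kick on the right gives the same. Stationarity therefore requires $A(n+1)-A(n)=(\Gamma_-+\Gamma_+)\,n/N^2$, whence

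$$
A(n)=-(\Gamma_-+\Gamma_+)\,\frac{(N-n)(N+n-1)}{2N^2}.
$$

Since $A(1)=-(N-1)\bar D$, this gives both the value of $\bar D$ and (6). The same argument applied to $\frac12(u_1+\dots+u_j)^2$ gives (7). The transverse velocities receive no kicks, so their $A(n)$ vanishes and $\bar D$ is the true mean dissipation.

The left side of (6) is the odd curve averaged along the pipe. It is independent of the width of the pipe, and for large $N$ it is $\bar D$ times a function of $n/N$. These are features that Zhou observed, here exact for every $r$. The curve does not decay at all, and in fact nearly doubles across the system. Equation (7) shows that every bond takes part, with a total weight of the order of the dissipation in the whole pipe.

The identities do not give the even curve, nor the range of the correlation between thermal walls. In the rest of this letter we obtain both for a chain whose second moments close.

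The chain has displacements $q_1,\dots,q_N$ and velocities $u_i=\dot q_i$. We put $L=N+1$, $q_0=q_L=u_0=u_L=0$ and $v_j=u_{j+1}-u_j$. Bond $j$ is a spring that transfers momentum to the right at the rate $-\omega^2(q_{j+1}-q_j)$. On each interior bond, collisions $v_j\to-rv_j$ that conserve momentum occur at the rate $2\nu/(1+r)$. At the rate $\nu$, the left wall replaces $u_1$ by a Maxwellian velocity of temperature $T_-$. The right wall does the same to $u_N$, with temperature $T_+$. We include the spring force in (1), and the proof of (2) is unchanged.

The linear equations for the second moments preserve the order of covariance matrices. A chain started at rest therefore stays below the equilibrium covariance at $\max T_\pm$, and a steady state exists. We shall see that its second moments are unique.

Fix $\omega,\nu,T_\pm>0$ and let $N\to\infty$ with $(1-r)L^{3/2}\to\alpha\in[0,\infty)$. On this scale dissipation and conduction compete. For $m\ge1$ put $\beta_m=(\pi m\omega/2\nu)^{1/2}$, $g_m=1/(\beta_m^3+\alpha)$ and

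$$
\tau_m=\frac{(T_--T_+)\,g_m}{2\,(g_1+g_3+\cdots)}\quad(m\text{ odd}),\qquad
\tau_m=\frac{\alpha\,(T_-+T_+)\,g_m}{1+2\alpha\,(g_2+g_4+\cdots)}\quad(m\text{ even}),\tag{8}
$$

$$
\mathcal K(x,y)=\frac\omega2\sum_{m\ge1}\tau_m\sin(\pi mx)\,e^{-\beta_my}\sin(\beta_my).\tag{9}
$$

Our third result is that, if $j/L\to x\in(0,1)$ and $n/\sqrt L\to y>0$, then

$$
K_{j,j+n}\to\mathcal K(x,y),\qquad \sqrt L\,e_j(n)\to\partial_y\mathcal K(x,y).\tag{10}
$$

The odd curve is of order $1/L$ on average. For every smooth $\phi$ with compact support in $(0,1)$,

$$
\sum_j\phi(j/L)\,o_j(n)\to\frac12\int_0^1\phi(x)\,\partial_y\big(y\,\partial_x\mathcal K\big)\,dx .\tag{11}
$$

Finally, for all $i$ and $j$,

$$
|M_{ij}|\le \frac{C}{|i-j-\frac12|}.\tag{12}
$$

Here and below, $C$ denotes constants independent of $N$. For $\alpha=0$, (8) and (9) have the form found by the formal expansion of [8], and we claim no novelty for that elastic profile. What we add is dissipation, the odd curve, and a proof of convergence for the correlations.

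We begin the proof by solving for the covariance in terms of the noise, as is done for self-consistent chains [14]. On every bond, walls included, collisions transfer momentum at the mean rate $-\nu v_j$. Their mean squared impulse per unit time is $2\nu s_j$, where

$$
s_j=\tfrac{1+r}4\langle v_j^2\rangle\quad(0<j<N),\qquad s_0=\tfrac12\big(T_-+\langle u_1^2\rangle\big),\qquad s_N=\tfrac12\big(T_++\langle u_N^2\rangle\big).
$$

Our choice of wall rate, like that in [6], makes the friction diagonal in the normal modes. For $k=\pi m/L$ with $0\le m\le N$, define

$$
\varphi_k(i)=\sqrt{2/L}\,\sin ki,\qquad \psi_k(j)=\sqrt{2w_k/L}\,\cos k(j+\tfrac12),\qquad \mu=4\sin^2(k/2),
$$

with $w_0=\frac12$ and $w_k=1$ otherwise. For a pair $k,k'$ write $p=k'-k$, $\sigma=k'+k$ and $\delta=\mu'-\mu$, and put

$$
\hat s=\sum_js_j\psi_k(j)\psi_{k'}(j)=\tfrac12\sqrt{w_kw_{k'}}\,[t(p)+t(\sigma)],\qquad t(p)=\frac2L\sum_js_j\cos p(j+\tfrac12).
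$$

With $t_m=t(\pi m/L)$ we have $s_j=t_0/2+\sum_{m=1}^Nt_m\cos[\pi m(j+\frac12)/L]$.

Let $\hat q_k,\hat u_k$ be the components along $\varphi_k$, for $k>0$. Put $X=\langle\hat q_k\hat q_{k'}\rangle$, $U=\langle\hat u_k\hat u_{k'}\rangle$ and $Y=\langle\hat q_k\hat u_{k'}\rangle$. Stationarity gives $\langle\hat u_k\hat q_{k'}\rangle=-Y$ and

$$
U=\mu'(\omega^2X+\nu Y)=\mu(\omega^2X-\nu Y),\qquad \nu(\mu+\mu')U-\omega^2\delta\,Y=2\nu\sqrt{\mu\mu'}\,\hat s .
$$

With $h=\omega^2/2\nu^2$ and $Z=\mu\mu'(\mu+\mu')+h\delta^2$, the solution is $U=2(\mu\mu')^{3/2}\hat s/Z$ and $Y=-\delta U/(2\nu\mu\mu')$. By definition,

$$
M_{ij}=-\big\langle u_i\,[\omega^2(q_{j+1}-q_j)+\nu v_j]\big\rangle+\nu s_j(\delta_{i,j+1}-\delta_{ij}).
$$

Expanding in modes, with $\varphi_k(j+1)-\varphi_k(j)=\sqrt\mu\,\psi_k(j)$, we find

$$
M_{ij}=\nu\sum_{k,k'}H\,\hat s\,\sqrt{\mu'}\,\psi_k(j)\,\varphi_{k'}(i),\qquad H=\frac{\delta\,[\mu\mu'+h(\mu+\mu')]}{Z},\tag{13}
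$$

where $H=0$ for $k=k'=0$. The kernel $H$ is antisymmetric, and $\sqrt{\mu'}\varphi_{k'}(i)=\psi_{k'}(i-1)-\psi_{k'}(i)$. Summing over $i$ therefore gives

$$
K_{jl}=-\nu\sum_{k,k'}H\,\hat s\,\psi_k(j)\,\psi_{k'}(l).\tag{14}
$$

We need the size of $H$. Write $\asymp$ for equality up to bounded factors. We have $\mu+\mu'\asymp\sigma^2$ and $\delta=4\sin(p/2)\sin(\sigma/2)$. From $4\mu\mu'=(\mu+\mu')^2-\delta^2$ it follows that $Z\asymp\sigma^6+\delta^2$. Hence

$$
|H|\le C\,\frac{|p|\,\sigma}{\sigma^4+p^2},\tag{15}
$$

and the two sides are comparable when $\sigma\le\pi$.

The second step is to fix $s$ by energy balance. With $\eta=2(1-r)/(1+r)$, an interior bond dissipates the power $\nu\eta s_j$. The walls supply $\nu(T_--s_0)$ and $\nu(T_+-s_N)$. On the other hand, (13) and the antisymmetry of $H$ give, for any sequence $f_j$,

$$
\sum_{j=0}^Nf_j\,(M_{jj}-M_{j+1,j})=-\nu\,\mathcal Q(f,s),\qquad \mathcal Q(f,s)=\sum_{k,k'}W\hat f\hat s,\qquad W=\tfrac12\delta H\ge0,
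$$

where $M_{00}=M_{N+1,N}=0$ and $\hat f$ is defined like $\hat s$. Therefore

$$
\mathcal Q(f,s)+\eta\sum_{j=1}^{N-1}f_js_j=f_0\,(T_--s_0)+f_N\,(T_+-s_N).\tag{16}
$$

This says that $s$ minimizes

$$
\mathcal F(s)=\mathcal Q(s,s)+\eta\sum_{j=1}^{N-1}s_j^2+(s_0-T_-)^2+(s_N-T_+)^2 .
$$

Since $\delta^2\le(\mu+\mu')^2$, we have $W\ge\delta^2/[2(\mu+\mu')]\ge\delta^2/16$. The sum $\sum\delta^2\hat s^2$ is the squared Hilbert–Schmidt norm of the commutator of $s$ with the Neumann Laplacian, whose eigenvectors are the $\psi_k$. It equals $2\sum(s_{j+1}-s_j)^2$. So $\mathcal F$ is strictly convex, its minimizer is unique, and

$$
L\sum_{0<p<\pi}p^2\,t(p)^2\le C\,\mathcal Q(s,s).\tag{17}
$$

To improve (17) at small $p$, keep only the pairs with $0<p\le1$ and $\sqrt p\le\sigma\le2\sqrt p$. On these $W\asymp p$. For large $L$, each $p$ occurs in a number of pairs of order $L\sqrt p$, and each $\sigma$ in at most $CL\sigma^2$ pairs. Using $t(p)^2\le2[t(p)+t(\sigma)]^2+2t(\sigma)^2$, we get

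$$
L\sum_{0<p\le1}p^{3/2}t(p)^2\le C\,\mathcal Q(s,s)+CL\sum_{0<\sigma\le2}\sigma^4t(\sigma)^2 .
$$

The last sum, and the terms with $p>1$, are controlled by (17). Thus $\sum_m m^{3/2}t_m^2\le C\sqrt L\,\mathcal Q(s,s)$.

Now take the trial profile $\frac12(T_-+T_+)+\frac12(T_--T_+)\cos[\pi(j+\frac12)/L]$. By (15) it has $\mathcal F\le CL^{-1/2}$. The minimizer therefore satisfies $s_0\to T_-$, $s_N\to T_+$ and, by the Schwarz inequality,

$$
\sum_{m\ge m_0}|t_m|\le C\,m_0^{-1/4}\qquad(m_0\ge1).\tag{18}
$$

It follows that $t_0$ is bounded too, and that $(t_m)$ converges in $\ell^1$ along subsequences.

The third step identifies the limit, which we call $(\tau_m)$. Call a *line* the set of pairs $(k,k')$ with a given $p$, or with a given $\sigma$. Its index is $m\le L$ if that value equals $\pm\pi m/L$ modulo $2\pi$. There are at most four lines of each index. Lines of index $0$ or $L$ contribute nothing, because $H$ or $t$ vanishes on them.

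Fix $m\ge1$. The two $\sigma$-lines of index $m$ contain a bounded number of points. At these points $H=O(1)$, $H\sqrt{\mu'}=O(1)$ and $W=O(L^{-2})$. On the lines $p=\pm\pi m/L$ put $\sigma=2z/\sqrt L$, so that $z$ has spacing $\pi/\sqrt L$. Then

$$
\frac H{\sqrt L}\to\pm\frac{2\omega}\nu\,\frac{\beta_m^2z}{z^4+4\beta_m^4},\qquad L^{3/2}\delta\to\pm2\pi mz,\qquad \sqrt{L\mu'}\to z .\tag{19}
$$

Sums along these lines are Riemann sums, dominated by means of (15). They are evaluated with

$$
\int_0^\infty\frac{z\sin zy}{z^4+4\beta^4}\,dz=\frac\pi{4\beta^2}\,e^{-\beta y}\sin\beta y\tag{20}
$$

and its derivative in $y$. In particular, $\sqrt L\sum W\to\beta_m^3$ on each of the two lines.

Insert $f_j=\cos[\pi m(j+\frac12)/L]$ in (16). Only lines of index $m$ contribute to $\mathcal Q(f,s)$. On the $p$-lines $W\le C|p|$, so by (18) the terms containing $t(\sigma)$ total $O(1/L)$. What remains is $\mathcal Q(f,s)=\frac12\beta_m^3t_mL^{-1/2}+o(L^{-1/2})$. Multiplying (16) by $2\sqrt L$, we obtain

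$$
(\beta_m^3+\alpha)\,\tau_m=a_-+(-1)^ma_+ ,\tag{21}
$$

where $a_-=\lim2\sqrt L\,(T_--s_0)$ and $a_+=\lim2\sqrt L\,(T_+-s_N)$. These limits exist by the equations for $m=1,2$. The choice $f=1$ gives (21) for $m=0$, with $\beta_0=0$.

The limiting profile $T(x)=\tau_0/2+\sum_{m\ge1}\tau_m\cos\pi mx$ obeys $T(0)=T_-$ and $T(1)=T_+$. Together with (21), these conditions have the unique solution (8). So the whole sequence converges.

The last step is to pass to the limit in (13) and (14). Split each term into its $t(p)$ part and its $t(\sigma)$ part, and sum each part along its own lines. By (15), $L^{-1}\sum|H|\le C$ on every line. A line of index $m$ thus contributes at most $C|t_m|$ to $K_{jl}$.

For $M_{ij}$ we use oscillation. By (15), $H\sqrt{\mu'}$ is bounded. Along a line it is a ratio of trigonometric polynomials of fixed degree in $k/2$, so it has a bounded number of extrema and hence bounded variation. The product $\psi_k(j)\varphi_{k'}(i)$ is $1/L$ times a sum of two waves, with phases $k'i\pm k(j+\frac12)$. Along any line, each phase advances by a constant step whose distance from the multiples of $2\pi$ is at least $\pi|i-j-\frac12|/L$. Summation by parts bounds the contribution of the line by $C|t_m|/|i-j-\frac12|$. With (18), this proves (12) and $|K_{jl}|\le C$.

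The same bounds show that lines of large index are uniformly negligible in (10), so we may fix $m$. The $\sigma$-lines contribute $O(1/L)$. On the $p$-lines, the step of the phase with the plus sign tends to $2\pi x$. Summation by parts makes that wave contribute $O(1/L)$ to $M$, and $O(L^{-1/2})$ to $K$ because $|H|\le C\sqrt L$.

The other phase tends to $zy\pm\pi mx$ for $i=j+n$, and to $-zy\pm\pi mx$ for $i=j+1-n$. Adding the two lines and using (19), their contribution to $K_{j,j+n}$ tends to

$$
\frac{2\omega}\pi\,\tau_m\sin(\pi mx)\int_0^\infty\frac{\beta_m^2\,z\sin zy}{z^4+4\beta_m^4}\,dz .
$$

Their contributions to $\sqrt L\,M_{j+n,j}$ and $\sqrt L\,M_{j+1-n,j}$ both tend to the same expression with $z^2\cos zy$ in place of $z\sin zy$. By (20), this proves (10).

The odd curve now follows from the first result. Write $\phi_j=\phi(j/L)$. Since $O_j(n)=\frac12(K_{j,j+n}-K_{j-n,j})$, we have for large $L$, exactly,

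$$
\sum_j\phi_j\,o_j(n)=\frac12\sum_j\Big[(\phi_j-\phi_{j+n})\,M_{j+n,j}+(\phi_{j+n-1}-\phi_{j+n})\,K_{j,j+n-1}\Big].
$$

Both $nM_{j+n,j}$ and $K_{j,j+n-1}$ are bounded, and we have just found their limits. The right side therefore tends to $-\frac12\int\phi'\,(y\,\partial_y\mathcal K+\mathcal K)\,dx$, which is (11). This completes the proof.

The solution shows where the separation about a single collision holds. Using (21) and $\omega/2=\nu\beta_m^2/\pi m$,

$$
\mathcal J(x)\equiv\frac\omega2\sum_{m\ge1}\tau_m\beta_m\sin\pi mx=\frac{\nu a_-}2-\nu\alpha\int_0^xT(x')\,dx' .
$$

By energy balance, this is the limit of $\sqrt L$ times the flux. As $y\to0$, after averaging with $\phi$, the even curve tends to $\mathcal J$ and the odd curve behaves as $y\,\mathcal J'$. In the original units, for $1\ll n\ll\sqrt N$,

$$
e_j(n)\simeq e_j(1),\qquad o_j(n)\simeq-nD_j .
$$

At these distances the even part measures diffusion and the odd part measures dissipation, as Zhou proposed.

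At $n\sim\sqrt N$ this reading fails. For $\alpha=0$ and $T_-\ne T_+$ the function $\mathcal K$ still depends on $x$, so even an elastic chain has a nonzero odd curve (11). At still larger $y$ both limiting curves decay exponentially. Scaling with $(i-j)/N$ is therefore not a general consequence of momentum conservation, whereas (3) remains exact at all distances.

In this letter we have replaced a first-order numerical observation by an identity, proved that the correlation is global for hard disks kicked at the ends, and derived both curves for a chain between thermal walls. Some questions remain open. Our results concern averages weighted by impulse. The fitted conditional average of [1] would make them proportional to the unweighted ones for spectators, but we have neither used nor proved that fit. We have not determined the even curve of the disks, nor its range between thermal walls. The exponent $1/2$ belongs to the harmonic chain, and nonlinear fluctuating hydrodynamics [15] suggests a different one for disks. Equations (3), (4) and (6) contain no adjustable constant and give a direct check on any simulation that takes up this question.

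---

[1] T. Zhou, "Separation of dissipation from diffusion," arXiv:cond-mat/0108309 (2001).

[2] T. Zhou, Phys. Rev. Lett. **80**, 3755 (1998); Phys. Rev. E **58**, 7587 (1998).

[3] T. P. C. van Noije, M. H. Ernst, E. Trizac and I. Pagonabarraga, Phys. Rev. E **59**, 4326 (1999).

[4] A. Lasanta, A. Manacorda, A. Prados and A. Puglisi, New J. Phys. **17**, 083039 (2015).

[5] V. V. Prasad, S. Sabhapandit, A. Dhar and O. Narayan, Phys. Rev. E **95**, 022115 (2017).

[6] A. Plati and A. Puglisi, arXiv:2101.09516 (2021).

[7] G. Basile, C. Bernardin and S. Olla, Phys. Rev. Lett. **96**, 204303 (2006).

[8] S. Lepri, C. Mejía-Monasterio and A. Politi, J. Phys. A **42**, 025001 (2009).

[9] A. Kundu, C. Bernardin, K. Saito, A. Kundu and A. Dhar, arXiv:1808.10870 (2018).

[10] T. Komorowski and S. Olla, arXiv:2505.06952 (2025); arXiv:2607.13229 (2026).

[11] T. von Kármán and L. Howarth, Proc. R. Soc. London A **164**, 192 (1938); A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **32**, 16 (1941).

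[12] G. Falkovich, I. Fouxon and Y. Oz, J. Fluid Mech. **644**, 465 (2010).

[13] Z. Rieder, J. L. Lebowitz and E. Lieb, J. Math. Phys. **8**, 1073 (1967).

[14] F. Bonetto, J. L. Lebowitz and J. Lukkarinen, J. Stat. Phys. **116**, 783 (2004).

[15] H. van Beijeren, Phys. Rev. Lett. **108**, 180601 (2012); H. Spohn, J. Stat. Phys. **154**, 1191 (2014).
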